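# Inelastic magnetic dipole dark matter from the electromagnetic shower at ILC-BDX

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the sensitivity of the ILC beam-dump experiment (ILC-BDX) to dark matter with a transition magnetic moment $1/\Lambda_{\rm M}$ that is produced by shower particles. We treat non-resonant annihilation of positrons on atomic electrons and decays of photoproduced $J/\psi$ mesons. Both fluxes are obtained in closed form. They exceed the bremsstrahlung flux used in the existing projection by two to three orders of magnitude. We keep the detector, exposure, threshold and event criterion of that projection. For relative mass splittings $\Delta\le10^{-3}$ and masses of 10–100 MeV, the reach improves from $(5\text{–}11)\times10^{-4}$ to $(1.7\text{–}2.3)\times10^{-4}~{\rm GeV}^{-1}$, well below the thermal target. For $\Delta=0.05$, coherent up-scattering in the calorimeter extends the coverage of the thermal target from 0.3 to 1.4 GeV. The smallest accessible coupling falls from about $10^{-6}$ to about $10^{-7}~{\rm GeV}^{-1}$.

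## I. Introduction

A light thermal relic can evade direct detection and microwave-background bounds if it interacts only through transitions to a slightly heavier partner [1]. The transition may be mediated by the photon itself [2,3]. Accelerators then provide the main tests of the model.

We consider Majorana fermions $\chi_0$ and $\chi_1$, with masses $m_0$ and $m_1=(1+\Delta)m_0$, and the interaction

$$
\mathcal L\supset g\,i\bar\chi_1\sigma^{\mu\nu}\chi_0F_{\mu\nu},\qquad g\equiv1/\Lambda_{\rm M}. \tag{1}
$$

We write $\Sigma=m_0+m_1=2\bar m$ and $\delta=m_1-m_0$. In numerical formulas, $g$ is in ${\rm GeV}^{-1}$ and energies are in GeV.

The elastic limit was studied for electron and proton beams in Refs. [4,5]. Decays $\chi_1\to\chi_0\gamma$ at FASER2 and SHiP were analyzed in Refs. [6,7]. NA64e is projected to reach $g\simeq9\times10^{-4}$, which meets the thermal target for $\Delta=0.05$ and $m_0\lesssim100$ MeV [8].

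The closest work is that of Voronchikhin and Kirpichnikov [9], who computed the ILC-BDX reach from $e^-N\to e^-N\chi_0\chi_1$. For $\Delta=10^{-3}$ they obtain $g=5\times10^{-4}$ at 10 MeV and $1.1\times10^{-3}$ at 100 MeV. For $\Delta=0.05$ they cover the thermal target up to about 300 MeV and reach couplings down to about $10^{-6}$.

We show that this process supplies only a small part of the flux. Its cross section is of order $Z^2\alpha^3g^2$. Annihilation, $e^+e^-\to\chi_0\chi_1$, is of order $\alpha g^2$ per electron. For a dipole this cross section is nearly independent of energy, so every shower positron above threshold contributes. At masses where annihilation is closed, photoproduced $J/\psi$ mesons take over.

Several ingredients come from earlier work.

- Annihilation of shower positrons was introduced for dark photons in Ref. [10] and applied to the ILC in Refs. [11,12].
- Photoproduced vector mesons were proposed as a dark matter source in Ref. [13] and used for this model at NA64e in Ref. [8].
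- Up-scattering followed by decay within one detector was used for FASER$\nu$2 in Ref. [7].

Reference [9] leaves such additional channels to future work. We have not found the annihilation flux for the operator (1), or the resulting ILC-BDX reach, in the literature.

Section II lists the experimental inputs and Sec. III estimates the thermal target. The fluxes and detection probabilities are derived in Sec. IV. Section V gives the reach, and Sec. VI concludes.

## II. The benchmark experiment

We use the setup of Refs. [9,12]. An 11 m water dump is followed by a lead shield with $L_{\rm sh}=70$ m and a decay volume with $L_{\rm dec}=50$ m. The CsI calorimeter has radius 2 m, length $l=0.64$ m and electron density $n_e=1.1\times10^{24}~{\rm cm}^{-3}$. It subtends $\theta_{\max}=15.3$ mrad.

Unless stated otherwise, we take $4\times10^{22}$ electrons of energy $E_b=250$ GeV. A signal is an electromagnetic deposit above $E_{\rm th}=1$ GeV. As in Ref. [9], the 95% CL reach corresponds to 7.3 events, and benchmarks of 100 and 1000 events represent imperfect background rejection.

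One radiation length of water contains $1.206\times10^{25}$ electrons and $2.171\times10^{25}$ nucleons per ${\rm cm}^2$. Let $\ell_i(u)\,du$ be the track length, in radiation lengths per beam particle, of species $i$ with energy $uE_b$. We use the published fits to shower simulations for this dump [11]:

$$
\ell_+(u)=\frac{(1-u)(0.199-0.155u^2)}{u^2},\qquad
\ell_\gamma(u)=\frac{0.572}{u^2}+\frac{0.067}{u}\ln(1-u^2). \tag{2}
$$

At the positron dump, the primary particle adds

$$
\ell_{\rm pr}(u)=\frac1u\left[0.581+0.131\left(\frac{u}{1-u}\right)^{0.7}\right]. \tag{3}
$$

The mean angle to the beam axis is $16~{\rm mrad\cdot GeV}/E$ for shower positrons and half of this for photons [11].

## III. Relic abundance

To show that the thermal target is covered, we need to know how small the thermal coupling can be. Detailed balance applied to Eq. (8) below gives $\sigma v(\chi_0\chi_1\to e^+e^-)=4\alpha g^2$ at threshold. The effective coannihilation cross section [14] is then

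$$
\langle\sigma_{\rm eff}v\rangle=2\alpha g^2\mathcal N S,\qquad
S=\frac{4w}{(1+w)^2},\qquad w=(1+\Delta)^{3/2}e^{-x\Delta}.
$$

Here $x=m_0/T$, and $\mathcal N$ is the thermal average of $1+R_\mu+R$. The factor $R_\mu\le1$ accounts for the muon threshold, and $R$ is the hadronic ratio [15].

In the standard freeze-out approximation [14], $\Omega h^2=0.12$ requires $\int_{x_f}^\infty\langle\sigma_{\rm eff}v\rangle x^{-2}dx\simeq7.3\times10^{-10}/\sqrt{g_*}$, with $x_f\simeq18+\ln(m_0/0.1)$. Hence

$$
g_{\rm th}^2\simeq5.0\times10^{-8}\,\frac{x_f}{\sqrt{g_*}\,\bar S\,\bar{\mathcal N}},\qquad
\bar S=x_f\int_{x_f}^\infty\frac{S}{x^2}\,dx, \tag{4}
$$

where $\bar{\mathcal N}$ is averaged with weight $S/x^2$.

For $\Delta\le10^{-3}$ one has $\bar S\simeq1$. This gives $g_{\rm th}\simeq5\times10^{-4}$ below the muon threshold and $(3.6\text{–}3.8)\times10^{-4}$ at 150–220 MeV. These values lie within the range $(2\text{–}6)\times10^{-4}$ quoted in Ref. [8].

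For $\Delta=0.05$ and $0.2\le m_0\le1.4$ GeV, one has $\bar S=0.43\text{–}0.39$ and a weighted mean $\bar x\le32$. Away from resonances $\bar{\mathcal N}\lesssim4.5$, so $g_{\rm th}\gtrsim3.7\times10^{-4}$.

A narrow resonance contributes $R_V=\mathcal A_V\,\delta(\sqrt s-M_V)$, with $\mathcal A_V=9\pi\Gamma_{ee}/2\alpha^2$. Setting $\varepsilon=(M_V-\Sigma)/T\ge0$, its Maxwellian average is

$$
\langle R_V\rangle=\frac{\mathcal A_V}{M_V}(2.05x+\varepsilon)\frac{2\sqrt\varepsilon\,e^{-\varepsilon}}{\sqrt\pi}
\le\frac{\mathcal A_V}{M_V}\left(x+\frac12\right).
$$

The ratio $\mathcal A_V/M_V$ is 0.22 for the $\omega$ and 0.33 for the $\phi$. There are two cases.

- For $\Sigma<0.9$ GeV, the $\rho$ gives $R\lesssim10$. Then $\bar{\mathcal N}\lesssim19$, with $g_*\lesssim12$.
- For larger $\Sigma$, the smooth part is $R\lesssim2.5$. Then $\bar{\mathcal N}\lesssim15.5$, with $g_*\lesssim17$. The $J/\psi$ contributes less than 2 for $m_0\le1.4$ GeV, and only where the $\phi$ is absent.

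Even on the resonances we therefore estimate

$$
g_{\rm th}\gtrsim1.8\times10^{-4}\qquad(\Delta=0.05). \tag{5}
$$

Reference [8] quotes a higher target for this splitting, $(1\text{–}3)\times10^{-3}$, adapted from Ref. [7]. We have not traced the difference. A lower target is harder to reach, so we test our sensitivity against Eq. (5).

## IV. Signatures of magnetic dipole inelastic dark matter

All the rates we need follow from one trace. For a real polarization vector with $\epsilon\cdot q=0$, the vertex is $2g\,\not\!\epsilon\not\!q$ up to a phase. Using $\not\!q\not\!p_0\not\!q=2(q\cdot p_0)\not\!q-q^2\not\!p_0$, the spin sum for $\gamma^*(q)\to\chi_0(p_0)\chi_1(p_1)$ is

$$
X(\epsilon)=8g^2\left[4q^2(p_0\cdot\epsilon)^2-\epsilon^2\,\Sigma^2(q^2-\delta^2)\right]. \tag{6}
$$

Crossing one fermion to the initial state reverses the overall sign. At $q^2=0$ this gives the width and laboratory decay length of $\chi_1$:

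$$
\Gamma=\frac{g^2\kappa^3m_1^3}{2\pi},\qquad \kappa=1-\frac{m_0^2}{m_1^2},\qquad d=\frac{E}{m_1\Gamma}. \tag{7}
$$

The width agrees with Refs. [7,8], which checks our normalization. For $\Delta=0.05$, $\kappa=0.0930$ and $d=1.54\times10^{-12}~{\rm m}\times E/(g^2m_1^4)$.

### A. Boosted dark matter from positron annihilation

A positron of energy $E_+$ has $s\simeq2m_eE_+$. Define $\beta^2=1-\Sigma^2/s$ and $y=\beta\cos\theta^*$, where $\theta^*$ is the center-of-mass angle. We drop $\delta^2/s<6\times10^{-4}$. We also drop the energy asymmetry $\Sigma\delta/s$ between the two states, which is below 2.5%. A dark particle then carries the energy fraction $z=(1+y)/2$.

The sum of Eq. (6) over the two transverse polarizations is $8g^2s^2(2-\beta^2-y^2)$. The spin-averaged lepton tensor is $e^2s/2$ times the transverse projector. Including the propagator and phase space gives

$$
\frac{d\sigma}{dy}=\frac{\alpha g^2}{2}(2-\beta^2-y^2),\quad|y|\le\beta,\qquad
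\sigma=\frac{2\alpha g^2}{3}\,\beta(3-2\beta^2). \tag{8}
$$

Far above threshold this is $1.9\times10^7g^2$ pb per water molecule.

Define $E_m=\bar m^2/2m_e$, $a=E_m/E_b$ and $\xi=E/E_b$, where $E$ is the dark particle's energy. With $E_+=uE_b$, Eq. (8) becomes

$$
\frac{d\sigma}{d\xi}=4\alpha g^2\left[\frac{\xi+a}{u^2}-\frac{\xi^2}{u^3}\right].
$$

The condition $|y|\le\beta$ is equivalent to $\xi>a$ and $u\ge1/v$, where $v=(\xi-a)/\xi^2$. Integrating against $\ell_+$ over $1/v\le u\le1$ gives the flux of each species:

$$
\frac{dN_\chi}{d\xi}=1.37\times10^{18}\,g^2\,\Phi(\xi),\qquad
\Phi=4\left[(\xi+a)M_2-\xi^2M_3\right]\Theta(v-1), \tag{9}
$$

where

$$
\begin{aligned}
M_2&=0.199\left(\tfrac13v^3-\tfrac12v^2+\tfrac16\right)-0.155\,(v-1-\ln v),\\
M_3&=0.199\left(\tfrac14v^4-\tfrac13v^3+\tfrac1{12}\right)-0.0775\,(v-1)^2 .
\end{aligned}
$$

This flux is well collimated. Since $p_T^2\le s\,z(1-z)$, the emission angle satisfies $\theta^2\le2m_e(1/E-1/E_+)$. For $E\ge5$ GeV, the sum of this angle and twice the mean positron angle is at most 14.3 mrad. We count these particles as accepted and discard all softer ones.

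### B. Boosted dark matter from $J/\psi$ decays

Comparing Eq. (8) with the lepton-pair cross section $4\pi\alpha^2/3s$ at $s=M_\psi^2$ gives

$$
{\rm Br}(J/\psi\to\chi_0\chi_1)={\rm Br}_{ee}\,\frac{g^2M_\psi^2}{2\pi\alpha}\,\beta(3-2\beta^2)=12.5\,g^2\beta(3-2\beta^2).
$$

Diffractive photoproduction is consistent with $s$-channel helicity conservation [16]. The meson is therefore transverse, and its decays follow the $y$ distribution of Eq. (8).

The parametrization of Ref. [17] for the elastic $\gamma p$ cross section is $4.06~{\rm nb}\times W^{0.65}[1-(m_p+M_\psi)^2/W^2]^2$, with $W$ the center-of-mass energy. It gives 16–28 nb for photon energies of 80–250 GeV. We use 15 nb per nucleon in this range and zero below it. We add nothing for coherent or inelastic production.

We take the meson along the beam axis and count only directly produced $\chi_0$ with $y\ge0$. These have $E\ge39$ GeV, including the energy asymmetry. Their angle is $M_\psi\sqrt{\beta^2-y^2}/[uE_b(1+y)]$, so they are accepted if

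$$
u\ge u_{\min}(y)=\max\left\{0.32,\ 0.811\,\frac{\sqrt{\beta^2-y^2}}{1+y}\right\}.
$$

Since $\int_0^1u^{-1}\ln(1-u^2)\,du=-\pi^2/12$, Eq. (2) gives $\int_{u_{\min}}^1\ell_\gamma\,du\ge0.572/u_{\min}-0.627$. The accepted number of $\chi_0$ is thus at least

$$
N_\psi=1.63\times10^{17}g^2\,C,\qquad
C=\frac34\int_0^\beta(b-y^2)\left[\frac{0.572}{u_{\min}(y)}-0.627\right]dy, \tag{10}
$$

with $b=2-\beta^2$.

The integral is elementary. Put $\lambda=0.32/0.811$. For $\beta>\lambda$, the two branches of $u_{\min}$ meet at

$$
y_1=\frac{\sqrt{\beta^2(1+\lambda^2)-\lambda^2}-\lambda^2}{1+\lambda^2}.
$$

For $\beta\le\lambda$, set $y_1=0$. With $P(y)=by-y^3/3$, $\varphi=\arcsin(y_1/\beta)$ and $c=\cos\varphi$, we find

$$
\begin{aligned}
C&=\tfrac34\left\{0.705\,H+1.788\,[P(\beta)-P(y_1)]-0.627\,P(\beta)\right\},\\
H&=b\varphi+b\beta(1-c)-\tfrac12\beta^2(\varphi-c\sin\varphi)-\beta^3\left(\tfrac23-c+\tfrac13c^3\right).
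\end{aligned} \tag{11}
$$

### C. Scattering and decay in ILC-BDX

**Electron recoil.** Contracting the crossed form of Eq. (6) with the electron tensor gives, for $\chi_ie\to\chi_je$,

$$
\begin{aligned}
\frac{d\sigma}{dE_R}=\frac{4\alpha g^2}{E_R(E^2-m_i^2)}\bigg[&E(E-E_R)-\frac{E(m_j^2-m_i^2)+m_i^2E_R}{2m_e}\\
&+\frac{\Sigma^2(E_R-m_e)}{4m_e}\left(1+\frac{\delta^2}{2m_eE_R}\right)\bigg].
\end{aligned}
$$

Every particle in the flux (9) has $r\equiv E_m/E\le1$, so the inelastic terms are of relative order $\Delta$. For $\Delta\le10^{-3}$ the cross section reduces to $4\alpha g^2[1/E_R-(1-r)/E]$, with $E_R\le E/(1+r)$. Integrating from threshold gives

$$
\frac{\sigma_e}{4\alpha g^2}\ge\ln\frac{E}{E_{\rm th}}-\ln(1+r)-\frac{1-r}{1+r}\ge\ln\frac{E}{E_{\rm th}}-1. \tag{12}
$$

The last step holds because $\ln(1+r)+(1-r)/(1+r)$ equals 1 at $r=0$ and decreases on $[0,1]$.

Both species contribute. At this splitting, a decaying $\chi_1$ leaves a $\chi_0$ with practically the same momentum. Using $4\alpha g^2n_el=8.00\times10^{-4}g^2$, we obtain

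$$
N_{\rm rec}\ge2.19\times10^{15}g^4I_e,\qquad
I_e=\int_{E\ge5}\Phi\left(\ln\frac{E}{E_{\rm th}}-1\right)d\xi. \tag{13}
$$

**Decay in flight.** The photon energy is uniform on $[0,\kappa E]$. It passes the threshold with probability $A_E=\max(0,1-E_*/E)$, where $E_*=E_{\rm th}/\kappa=10.76$ GeV for $\Delta=0.05$.

For $d\gg131$ m, the signal probability is $A_EL_{\rm dec}/d$. Following Ref. [9], we count every above-threshold decay in the decay volume. The two sources give

$$
N_{\rm dec}^{\rm ann}=4.44\times10^{31}g^4m_1^4I_\gamma,\qquad I_\gamma=\int\Phi\,\frac{A_E}{E}\,d\xi, \tag{14}
$$

$$
N_{\rm dec}^{\psi}\ge2.0\times10^{28}g^4m_1^4\,C. \tag{15}
$$

In Eq. (15) we applied Eq. (10) to $\chi_1$ and replaced $A_E/E$ by its minimum on 39–250 GeV.

**Coherent up-scattering.** Near the $\Delta=0.05$ thermal target, a heavy $\chi_1$ decays long before leaving the shield. The stable $\chi_0$ can still convert on a calorimeter nucleus, after which the $\chi_1$ decays promptly. Unlike the shield conversion used in Ref. [9], this rate does not vanish as $d\to0$.

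For a static charge, Eq. (6) gives

$$
\frac{d\sigma_N}{dQ^2}=\frac{4\alpha g^2Z^2F^2}{Q^2}\left(1-\frac{t_0}{Q^2}\right),\qquad
t_0=\frac{(m_1^2-m_0^2)^2}{4E^2},
$$

up to terms of order $\bar m^2/E^2$. We use the form factor $F=Q^2/[(Q^2+t_a)(1+Q^2/t_N)]$ of Ref. [18], with $t_a=(m_eZ^{1/3}/111)^2$ and $t_N=0.164A^{-2/3}$. Integrating over $Q^2\ge t_0$, for $t_N\gg t_0,t_a$, gives

$$
\sigma_N=4\alpha g^2Z^2L_N,\qquad L_N=\ln\frac{t_N}{t_a+t_0}-2. \tag{16}
$$

This agrees with the current version of Ref. [7]. Reference [9] has $(m_0^4+m_1^4)/4E^2$ in place of $t_0$, which underestimates $L_N$ at small splitting. For CsI we take $Z=54$ and $A=130$.

Let $L_{\rm int}$ be the conversion length in CsI. The probability to convert and decay inside the calorimeter is $[l-d(1-e^{-l/d})]/L_{\rm int}$. The loss from escaping $\chi_1$ is therefore at most $d/L_{\rm int}$. We now show that the net probability exceeds $0.9\,l/L_{\rm int}$ for $g\ge1.4\times10^{-4}$ and $m_0\ge0.2$ GeV.

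For $m_0\ge0.75$ GeV, Eq. (7) gives $d\le5.2$ cm at all energies, which is less than $0.1\,l$.

For $0.2\le m_0\le0.75$ GeV one has $d\lesssim10$ m, and conversions at the end of the shield make up the loss. The probability of such a conversion followed by a decay in the decay volume is [7,9]

$$
\frac{d}{L_{\rm int}^{\rm Pb}}\left(1-e^{-L_{\rm dec}/d}\right)\left(1-e^{-L_{\rm sh}/d}\right)\ge3.3\,\frac{d}{L_{\rm int}}.
$$

Here we used that $n_eZ$ is 3.7 times larger in lead, while $L_N$ is smaller by at most 8%.

Some of these photons miss the calorimeter. An above-threshold photon has $\theta_\gamma^2\le(m_1/E)^2(E/E_*-1)\le(m_1/2E_*)^2$, so it is displaced by at most 1.83 m. The nuclear deflection adds only about 0.1 m, and the total is below the calorimeter radius. A point in a disc, displaced by at most the radius, stays inside whenever the displacement is within $60^\circ$ of the direction to the center. At least one third of the photons therefore hit, contributing $1.1\,d/L_{\rm int}$. This exceeds the loss.

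Both $A_E$ and $L_N$ increase with energy, so we evaluate them at 39 GeV, where $A_E=0.724$. With $l/L_{\rm int}=0.0432\,g^2L_N$, we obtain

$$
N_{\rm up}\ge0.9\,N_\psi A_E\frac{l}{L_{\rm int}}=4.58\times10^{15}\,g^4\,C\,L_N(39~{\rm GeV}). \tag{17}
$$

## V. The experimental reach

The numbers below follow from the closed forms above, without event generation. The remaining integrals are $I_e$, $I_\gamma$ and $I_0=\int_{E\ge5}\Phi\,d\xi$. We evaluate them by Simpson's rule in $\ln E$ on the nodes of Table I.

As a check, the 5 GeV cut is inactive for 100 and 150 MeV, so $I_0$ also follows from the total cross section in Eq. (8). That route gives 0.510 and 0.090. A 5% error in an integral shifts the reach by about 1%.

**Table I.** The spectrum $\xi\Phi(\xi)$ and its integrals.

| $E$ (GeV) | $\bar m=10$ MeV | 40 MeV | 100 MeV | 150 MeV |
|---|---|---|---|---|
| 5 | 3.41 | 3.26 | 0 | 0 |
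| 7.07 | 2.32 | 2.64 | 0 | 0 |
| 10 | 1.575 | 1.906 | 0 | 0 |
| 14.1 | 1.057 | 1.287 | 0.137 | 0 |
| 20 | 0.696 | 0.832 | 0.355 | 0 |
| 28.3 | 0.444 | 0.517 | 0.387 | 0.009 |
| 40 | 0.269 | 0.304 | 0.295 | 0.072 |
| 56.6 | 0.148 | 0.164 | 0.179 | 0.091 |
| 80 | 0.070 | 0.076 | 0.087 | 0.061 |
| 113 | 0.024 | 0.026 | 0.030 | 0.024 |
| 160 | 0.004 | 0.004 | 0.005 | 0.004 |
| $I_0$ | 2.84 | 3.24 | 0.510 | 0.088 |
| $I_e$ | 3.82 | 4.42 | 1.24 | 0.27 |
| $I_\gamma$ | 0.018 | 0.021 | 0.0096 | 0.0012 |

**Table II.** Fluxes and reach from annihilation. The bremsstrahlung row uses the accepted cross sections in Table II of Ref. [9]. We read them as normalized to $\Lambda_{\rm M}=1$ GeV and apply them to one radiation length, as in Ref. [8].

| $\bar m$ (MeV) | 10 | 40 | 100 | 150 |
|---|---|---|---|---|
| $N_\chi/g^2$, annihilation | $3.9\times10^{18}$ | $4.4\times10^{18}$ | $7.0\times10^{17}$ | $1.2\times10^{17}$ |
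| $N_\chi/g^2$, bremsstrahlung | $7.0\times10^{15}$ | $3.5\times10^{15}$ | $1.7\times10^{15}$ | – |
| Recoil reach, $10^4g$ ($\Delta\le10^{-3}$) | **1.7** | **1.7** | **2.3** | **3.3** |
| Recoil reach quoted in Ref. [9], $10^4g$ | 5 | – | 11 | – |
| Thermal target, $10^4g$ ($\Delta\le10^{-3}$) | 4.9 | 5.1 | 5.2 | 3.8 |
| Decay reach, $10^7g$ ($\Delta=0.05$) | **54** | **13** | **6.3** | **7.0** |

**Table III.** Reach from $J/\psi$ decays for $\Delta=0.05$.

| $m_0$ (GeV) | 0.2 | 0.3 | 0.5 | 0.8 | 1.0 | 1.4 |
|---|---|---|---|---|---|---|
| $C$ | 0.257 | 0.275 | 0.329 | 0.455 | 0.559 | 0.592 |
| $L_N(39~{\rm GeV})$ | 12.5 | 11.0 | 9.0 | 7.1 | 6.2 | 4.9 |
| $N_{\rm up}/(10^{16}g^4)$ | 1.48 | 1.39 | 1.35 | 1.48 | 1.59 | 1.32 |
| Up-scattering reach, $10^4g$ | **1.5** | **1.5** | **1.5** | **1.5** | **1.5** | **1.5** |
| Decay reach, $10^7g$ | **9.2** | **6.0** | **3.5** | **2.0** | **1.5** | **1.1** |

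**Small splitting.** The recoil reach improves on Ref. [9] by a factor of about 3 at 10 MeV and about 5 at 100 MeV. The earlier projection only touches the thermal target at its lightest mass. We find roughly 200–600 events on the target at the benchmarks between 10 and 100 MeV, so this range is covered even with the 100-event criterion. With 7.3 events the coverage extends to 150 MeV.

For $E_b=125$ GeV, Table I applies with energies halved and masses divided by $\sqrt2$. The reach is then $(2.2,\,2.1,\,2.5,\,3.5)\times10^{-4}$ at $\bar m=(7,\,28,\,71,\,106)$ MeV. This is still stronger than the 250 GeV result of Ref. [9].

The positron dump extends the mass range. For $u\ge u_1=8a/\sqrt3$ one has $\beta(3-2\beta^2)\ge1$. The distribution (8) is even in $y$ and decreases with $|y|$. Hence $\langle\ln z\rangle$ is at least its value for uniform $z$, which is $-1$. For $E_m\ge5$ GeV, Eq. (3) then gives

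$$
I_e\ge\frac23\left[0.581\ln\frac1{u_1}+0.436\,(1-u_1)^{0.3}\right]\left[\ln\frac{u_1E_b}{E_{\rm th}}-2\right]. \tag{18}
$$

At $E_b=250$ GeV the right side is 1.03 for 200 MeV and 0.70 for 220 MeV. The corresponding reaches, $2.4\times10^{-4}$ and $2.6\times10^{-4}$, are both below the target.

At $\Delta=10^{-3}$, decay searches at SHiP and FASER2 [6,7] remain complementary, and we do not claim to surpass them at every mass. Their rates fall at least as fast as $\Delta^3$ for smaller splittings, whereas Eq. (13) is unchanged.

**Large splitting.** For $\Delta=0.05$, up-scattering probes $g\gtrsim1.5\times10^{-4}$ throughout $0.2\le m_0\le1.4$ GeV. This is about six times below the NA64e projection [8], and it lies below the estimate (5). Lighter masses on the target are already covered in Ref. [9]. The covered range thus grows from 0.3 to 1.4 GeV.

Away from resonances, the target of Sec. III yields more than 200 events. On the $\rho$, $\omega$ and $\phi$ resonances our estimate gives at least 14 events, a margin of about two. For the higher target quoted in Ref. [8], the yield exceeds $10^4$ events over the whole range, so even the 1000-event criterion is met.

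The small-coupling boundary also moves. To compare at equal mass, we give every bremsstrahlung $\chi_1$ in Table II the largest possible weight, $A_E/E=1/4E_*$. Annihilation still improves the coupling reach by a factor of 3.5–4.3 at 10–100 MeV. Reference [9] finds its own decay reach comparable to that of SHiP, which indicates a similar gain over that projection. At GeV masses, Eq. (15) reaches $g\simeq10^{-7}$. We do not claim to close the window between the decay and up-scattering regions for $m_0\gtrsim0.3$ GeV.

**Uncertainties.** The inequalities above hold within the stated shower, photoproduction and detector model. We assume a monochromatic beam and unit detection efficiency, as in Ref. [9]. We also neglect nuclear shadowing and the $J/\psi$ transverse momentum, which typically deflects the meson by less than about $\theta_{\max}/2$.

On the other side, we have omitted several positive contributions:

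- light vector mesons and coherent photoproduction;
- backward $J/\psi$ decays;
- in Eq. (17), the second $\chi_0$ that comes from $\chi_1$ decay.

All quoted rates scale as $g^4$, so a factor of two in rate changes the reach by 19%. Requiring 100 or 1000 events weakens the reach by a factor of 1.9 or 3.4. The same factors apply to the recoil and small-coupling limits of Ref. [9], so those relative gains do not depend on the background assumption.

## VI. Conclusion

At ILC-BDX, magnetic dipole dark matter is produced mainly by the shower: by positron annihilation at low mass and by meson photoproduction at higher mass. With the experiment unchanged, these sources improve the projected coupling reach by factors of about 3–5 at 10–100 MeV.

For $\Delta\le10^{-3}$, the thermal target becomes testable up to 150 MeV at the electron dump and 220 MeV at the positron dump. For $\Delta=0.05$, up-scattering in the calorimeter makes it testable up to 1.4 GeV. These are analytic projections, and a full simulation of the detector and its reducible backgrounds remains to be done.
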